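# A short proof of the optimality of double barrier strategies for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noba proved that a double barrier strategy is optimal in de Finetti's dividend problem with capital injection, for Lévy processes with jumps of both signs. We give a short direct proof that assumes only a finite first moment. We replace discounting by an exponential horizon and count only those dividends that are followed by a large fall of the process. This multiplies the expected dividends of every strategy by the same constant, and the double barrier strategy maximizes the modified payoff path by path.

## 1. The problem and the theorem

Let $X$ be a real Lévy process with càdlàg paths and $X_0=x\in\mathbb R$. Fix $q>0$ and $\beta>1$.

A *strategy* is a pair $\pi=(L,R)$ of nondecreasing right-continuous processes, adapted to the filtration of $X$, with $L_{0-}=R_{0-}=0$ and
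$$U_t:=X_t-L_t+R_t\ge 0\qquad(t\ge0).$$
Here $L$ is the cumulative dividend and $R$ the cumulative injected capital. The strategy is *admissible* if $\mathbb E\int_{[0,\infty)}e^{-qt}\,dR_t<\infty$, and then its value is
$$v_\pi(x)=\mathbb E\int_{[0,\infty)}e^{-qt}\,dL_t-\beta\,\mathbb E\int_{[0,\infty)}e^{-qt}\,dR_t .$$
Let $v(x)$ be the supremum of $v_\pi(x)$ over admissible strategies.

For $a>0$, the *double barrier strategy* $\pi^a=(L^a,R^a)$ reflects $X$ at $0$ and at $a$; see [1, §4] or [7, §3]. The strategy $\pi^0$ is defined when $X$ has bounded variation. It pays out $x^+$ and the positive variation of $X$, and injects $x^-$ and the negative variation. We use only the defining property of these strategies:

**(B)** On each path, $0\le U^a\le a$, and the measures $dL^a$ and $dR^a$ are carried by disjoint Borel sets $D\subset\{t:U^a_t=a\}$ and $I\subset\{t:U^a_t=0\}$, respectively.

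For $a>0$, take $D$ and $I$ to be the two level sets. For $a=0$, they come from the Hahn–Jordan decomposition.

Let $T$ be an exponential time of rate $q$, independent of $X$. Define the maximum drawdown and its tail by
$$M(u,w)=\sup_{u\le t\le s\le w}(X_t-X_s),\qquad \nu(b)=\mathbb P\big(M(0,T)>b\big),\quad b\in\mathbb R .$$
The function $\nu$ does not depend on $x$. It is nonincreasing and right-continuous, equals $1$ on $(-\infty,0)$, and tends to $0$ at infinity. Hence
$$a^*=\inf\{a>0:\beta\nu(a)\le1\}$$
is finite, and $a=a^*$ satisfies
$$\nu(a)\le 1/\beta\le\nu(a-).\tag{1}$$

This $a^*$ is the barrier of [7, §4]. There it is defined by the same formula with $\mathbb E e^{-q\kappa}$ in place of $\nu(a)$, where $\kappa$ is the first passage time below $0$ of $X$ started at $a$ and reflected at $a$. That is, $\kappa=\inf\{t>0:\sup_{s\le t}X_s-X_t>a\}$. Since
$$\{\kappa<T\}\subset\{M(0,T)>a\}\subset\{\kappa\le T\},$$
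we have $\mathbb E e^{-q\kappa}=\nu(a)$.

**Theorem.** *Assume $\mathbb E|X_1|<\infty$, and let $a\ge0$ satisfy (1). Then $\pi^a$ is well defined, and it is admissible and optimal for every $x\in\mathbb R$. In particular, $v=v_{\pi^{a^*}}$.*

## 2. Previous results and what is new

Avram, Palmowski and Pistorius [1] proved the result for spectrally negative processes. Bayraktar, Kyprianou and Yamazaki [3] proved it for spectrally positive processes. Both proofs use scale functions.

The two-sided case is due to Noba [7, Theorem 5.1]. Besides $\mathbb E|X_1|<\infty$, he assumes that the paths are not monotone. In the unbounded variation case he also assumes that the two-sided exit transforms have locally bounded, almost everywhere continuous densities. He differentiates $v_{\pi^a}(x)$ in $a$ and in $x$, establishes regularity and a variational inequality, and applies the Meyer–Itô formula. In the arXiv version this takes eleven lemmas, a verification proposition and three appendices. Mata López, Noba, Pérez and Yamazaki [6] extend that method to terminal payoffs and regime switching.

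A second route appears in Noba's recent preprint [8], which treats general Markov additive processes. It solves a problem with discrete dividend times by dynamic programming, characterizes the barriers through hitting times, and then lets the intervals between dividend times shrink. As stated there, this recovers the result of [7] without the Meyer–Itô formula or the smoothness assumption. We therefore claim no priority for removing that assumption.

**What is new is the proof.** It consists of one identity in expectation (Lemma 1) and one deterministic inequality (Lemma 3). It compares $\pi^a$ directly with an arbitrary strategy. It needs no regularity or concavity of a value function, no generator or stochastic calculus, no dynamic programming, and no approximating control problems. Bounded and unbounded variation, the case $a^*=0$, and jumps of $\nu$ are handled together. The same two lemmas give admissibility and a formula for $v$ (Section 4).

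Some of the devices have antecedents. Changing a payoff without changing its mean, so that it can be optimized pathwise, is the idea of Davis and Karatzas [4] and Rogers [10]. Slicing a monotone control into stopping times is classical in singular control; see, for example, [2, 5]. The proof of Lemma 2 is the usual uniqueness argument for reflection, as in Tanaka [12].

We use no lemma from [6, 7, 8]. We quote only three textbook facts.

* **(F1)** For a stopping time $\tau$, conditionally on $\tau<\infty$, the process $X_{\tau+\cdot}-X_\tau$ is independent of $\mathcal F_\tau$ and has the law of $X-X_0$ [9, Theorem I.32].
* **(F2)** If $\mathbb E|X_1|<\infty$, then $c:=\mathbb E\sup_{s\le1}|X_s-X_0|<\infty$ [11, Theorem 25.18].
* **(F3)** Either almost every path has finite variation on every $[0,t]$, or almost every path has infinite variation on every $[0,t]$ with $t>0$ [11, Theorem 21.9].

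## 3. The proof

Since $\mathbb P(T\ge t)=e^{-qt}$, Tonelli's theorem shows that a strategy is admissible exactly when $\mathbb E R_T<\infty$, and that then
$$v_\pi(x)=\mathbb E L_T-\beta\,\mathbb E R_T.\tag{2}$$

For $0\le t\le T$ and $b\in\mathbb R$, put
$$m_t=\inf_{t\le s\le T}X_s,\qquad A_b=\{t\in[0,T]:X_t-m_t>b\}.$$
Thus $A_b$ is the set of times from which $X$ will fall by more than $b$ before the horizon. For $0\le u\le T$,
$$A_b\cap[u,T]\neq\emptyset\iff M(u,T)>b.\tag{3}$$

To cover the case $A_b=\emptyset$, we adjoin a time $0-$ just before $0$. We set $m_{0-}=m_0\wedge0$ and read $(0-,T]$ as $[0,T]$. Define
$$\ell_b(L)=\sup_{t\in A_b\cup\{0-\}}L_t,\qquad \Phi_b=\sup_{t\in A_b\cup\{0-\}}m_t .$$
So $\ell_b(L)$ is the total dividend paid while a drawdown larger than $b$ still lies ahead. The quantity $\Phi_b$ does not depend on the strategy. Both are measurable: by right-continuity, it suffices to take the suprema over those $t$ that are rational or equal to $T$ or $0-$.

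### 3.1. An identity valid for every strategy

**Lemma 1.** *For every strategy, every $b\in\mathbb R$ and every $n\in(0,\infty]$,*
$$\mathbb E[\ell_b(L)\wedge n]=\nu(b)\,\mathbb E[L_T\wedge n].$$

*Proof.* Fix $y>0$ and let $\tau=\inf\{t\ge0:L_t\ge y\}$. Then $\{\tau\le t\}=\{L_t\ge y\}$, so $\tau$ is a stopping time. Let
$$G=\{\tau\le T,\ M(\tau,T)>b\}.$$
By (F1) and the lack of memory of $T$,
$$\mathbb P(G)=\nu(b)\,\mathbb P(\tau\le T)=\nu(b)\,\mathbb P(L_T\ge y).$$
By (3), $G$ is the event that $L_t\ge y$ for some $t\in A_b$. Therefore
$$\mathbb P(\ell_b(L)>y)\le\nu(b)\,\mathbb P(L_T\ge y)\le\mathbb P(\ell_b(L)\ge y).$$
Integrate over $y\in(0,n)$. Both outer terms give $\mathbb E[\ell_b(L)\wedge n]$. ∎

### 3.2. A pathwise inequality

In this subsection, the path of $X$ and the value of $T$ are fixed. We first record an elementary property of reflection: starting from the upper barrier, no capital is injected unless $X$ has a drawdown larger than $a$.

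**Lemma 2.** *If $0\le u\le T$, $U^a_u=a$ and $M(u,T)\le a$, then $R^a_T=R^a_u$.*

*Proof.* For $r\in[u,T]$, let
$$K_r=\sup_{u\le s\le r}X_s-X_u,\qquad V_r=a+X_r-X_u-K_r .$$
This is the path reflected at $a$ only, so $dK$ is carried by $\{V=a\}$. By hypothesis, $0\le V\le a$.

The difference $W=U^a-V$ satisfies $W_u=0$ and $dW=dR^a+dK-dL^a$ on $(u,T]$. We have $W\le0$ on $I$ and on $\{V=a\}$, and $W\ge0$ on $D$. Stieltjes integration by parts gives
$$W_r^2=2\int_{(u,r]}W_s\,dW_s-\sum_{u<s\le r}(\Delta W_s)^2\le0 .$$
Hence $dR^a+dK=dL^a$ on $(u,T]$. Since $I$ carries $dR^a$ and is null for $dL^a$, we get $dR^a((u,T])=0$. ∎

**Lemma 3.** *Suppose $\pi^a$ is defined and $b\le a$. Then every strategy $(L,R)$ satisfies*
$$\ell_b(L)-R_T\ \le\ \Phi_b\ \le\ \ell_b(L^a)-R^a_T+(a-b).\tag{4}$$

*Proof.* For $0\le t\le s\le T$, monotonicity and $U_s\ge0$ give
$$L_t-R_T\le L_s-R_s\le X_s .$$
Thus $L_t-R_T\le m_t$. This also holds for $t=0-$, because $-R_T\le0$ and $-R_T\le L_0-R_T\le m_0$. Taking suprema proves the first inequality.

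For the second inequality, write $\ell=\ell_b(L^a)\ge 0$ and
$$H=\{s\in[0,T]:L^a_s>\ell\}.$$

*Step 1: no capital is injected during $H$.* Let $u\in H\cap D$. Since $L^a_u>\ell$, the interval $[u,T]$ does not meet $A_b$. By (3), $M(u,T)\le b\le a$. Lemma 2 and $u\notin I$ then give $dR^a([u,T])=0$.

These intervals $[u,T]$ cover $H$. Indeed, if $s\in H$, then
$$dL^a(H\cap[0,s])\ge L^a_s-\ell>0,$$
so $H\cap[0,s]$ meets $D$. The intervals are nested, so countably many of them suffice. Hence $dR^a(H)=0$.

*Step 2: $m_t\le\ell-R^a_T+(a-b)$ for each $t\in A_b\cup\{0-\}$.* There are three cases.

* Suppose $R^a_T>R^a_t$. For any $\varepsilon>0$, the set $\{s\in(t,T]:R^a_s>R^a_T-\varepsilon\}$ has positive $dR^a$-measure. By Step 1, it contains a point $s\in I\setminus H$. There $U^a_s=0$, so
$$m_t\le X_s=L^a_s-R^a_s\le\ell-R^a_T+\varepsilon .$$
Let $\varepsilon\downarrow0$.
* Suppose $R^a_T=R^a_t$ and $t\in A_b$. Then
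$$m_t<X_t-b=U^a_t+L^a_t-R^a_t-b\le a+\ell-R^a_T-b .$$
* Suppose $R^a_T=R^a_t$ and $t=0-$. Then $R^a_T=0$, so $m_{0-}\le0\le\ell-R^a_T$.

Taking the supremum over $t$ completes the proof. ∎

### 3.3. Proof of the theorem

Let $a$ satisfy (1), so that $\nu(a)<1$. If $a=0$, then $X$ is nondecreasing on $[0,T]$ with positive probability, and it has bounded variation by (F3). So $\pi^a$ is defined in all cases.

Put $S=\sup_{s\le T}|X_s|$. Then $|\Phi_b|\le S$ for all $b$, and (F2) gives $\mathbb E S\le|x|+c\,\mathbb E\lceil T\rceil<\infty$.

*Admissibility.* By (4) with $b=a$, and because $U^a_T\ge0$,
$$R^a_T\le\ell_a(L^a)+S,\qquad L^a_T\le R^a_T+S\le\ell_a(L^a)+2S .$$
Thus $L^a_T\wedge n\le(\ell_a(L^a)\wedge n)+2S$ for finite $n$. Lemma 1 gives
$$(1-\nu(a))\,\mathbb E[L^a_T\wedge n]\le2\,\mathbb E S .$$
Letting $n\to\infty$ shows that $L^a_T$ is integrable. So is $R^a_T\le L^a_T+S$.

*Optimality.* Let $\pi=(L,R)$ be admissible. Then $L_T\le R_T+S$ is integrable. Take expectations in (4) and apply Lemma 1 with $n=\infty$. For every $b\le a$,
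$$\nu(b)\,\mathbb E L_T-\mathbb E R_T\ \le\ \mathbb E\Phi_b\ \le\ \nu(b)\,\mathbb E L^a_T-\mathbb E R^a_T+(a-b).\tag{5}$$
Taking $b=a$, and separately letting $b\uparrow a$, we find that
$$p\,\mathbb E L_T-\mathbb E R_T\le p\,\mathbb E L^a_T-\mathbb E R^a_T$$
for both $p=\nu(a)$ and $p=\nu(a-)$. Negative values of $b$ were allowed throughout, so this includes $a=0$.

Both sides are affine in $p$. By (1), the inequality therefore holds for $p=1/\beta$. Multiplying by $\beta$ and using (2) gives $v_\pi(x)\le v_{\pi^a}(x)$. ∎

## 4. A formula for the value function

The map $b\mapsto\Phi_b$ is nonincreasing and bounded by $S$ in absolute value, so $\Phi_{a-}=\lim_{b\uparrow a}\Phi_b$ exists.

**Corollary.** *Under the hypotheses of the theorem, choose $\theta\in[0,1]$ with $\theta\nu(a)+(1-\theta)\nu(a-)=1/\beta$. Then*
$$v(x)=\beta\,\mathbb E\big[\theta\,\Phi_a+(1-\theta)\,\Phi_{a-}\big].$$
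*In particular, $v(x)=\beta\,\mathbb E\Phi_{a^*}$ whenever $\beta\nu(a^*)=1$.*

*Proof.* Apply (5) with $\pi=\pi^a$. Taking $b=a$, and letting $b\uparrow a$ with dominated convergence, gives
$$\mathbb E\Phi_a=\nu(a)\,\mathbb E L^a_T-\mathbb E R^a_T,\qquad \mathbb E\Phi_{a-}=\nu(a-)\,\mathbb E L^a_T-\mathbb E R^a_T .$$
Take the convex combination and use (2). ∎

This expresses $v$ through the uncontrolled path alone. It also shows that $v$ is concave. Changing $x$ translates the path and leaves $A_b$ unchanged, so $\Phi_b$ has the form $x+C$ when $A_b\ne\emptyset$ and $(x+C)\wedge0$ otherwise, with $C$ not depending on $x$. Concavity, which is an ingredient of the proof in [7], is here a consequence.
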